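\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Sharp conditions on the mollifiers in the nonlocal\\
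characterization of BV and Sobolev functions in metric spaces
\footnote{{\it Keywords\,}: Bourgain--Brezis--Mironescu formula, radial mollifier,
Newton--Sobolev space, total variation, Poincar\'e inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which concentrating sequences of radial mollifiers yield the Bourgain--Brezis--Mironescu characterization of BV and Sobolev functions in every complete doubling metric measure space with a Poincar\'e inequality. The pointwise lower bounds imposed by Lahti, Pinamonti and Zhou can be replaced by a lower bound on the mass of the radial profile, whereas their dyadic upper bound is necessary. Our estimates depend optimally on these two quantities. For functions of finite energy we need only integral conditions on the mollifiers. An example on a Lipschitz graph shows that, in contrast with $\R^n$, these integral conditions do not suffice to recognize such functions.
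\end{abstract}

\section{Introduction}

Let $1\le p<\infty$. For a function $f$ on an open subset $\Om$ of a metric measure space $(X,d,\mu)$, and nonnegative kernels $\rho_i$, called mollifiers, put
\[
I_i(f,\Om):=\int_\Om\int_\Om\frac{|f(x)-f(y)|^p}{d(x,y)^p}\rho_i(x,y)\,d\mu(x)\,d\mu(y).
\]
Write $E_{f,p}(\Om)$ for the Sobolev $p$-energy of $f$ if $p>1$, and for its total variation if $p=1$. Suppose first that $\Om\subset\R^n$ is smooth and bounded, and that the $\rho_i$ are radial, have unit mass, and concentrate at the diagonal. Then $I_i(f,\Om)$ converges to a fixed multiple of $E_{f,p}(\Om)$ for every $f\in L^p(\Om)$. This is due to Bourgain--Brezis--Mironescu \cite{BBM} and, for BV functions, to D\'avila \cite{Dav}. Necessary and sufficient conditions on translation invariant mollifiers in $\R^n$ were found by Davoli--Di Fratta--Pagliari \cite{DDP} and Gennaioli--Stefani \cite{GS}.

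The question of what survives in metric spaces goes back to Brezis \cite{Bre}. Call $X$ a \emph{PI space} if it is complete, $\mu$ is doubling, and a $(p,p)$-Poincar\'e inequality holds. Exact limits are known under assumptions on the tangent spaces \cite{Gor,HP}. In a general PI space one looks for constants $0<C_1\le C_2<\infty$ such that
\begin{equation}\label{eq:BBM}
C_1E_{f,p}(\Om)\le\liminf_{i\to\infty}I_i(f,\Om)\le\limsup_{i\to\infty}I_i(f,\Om)\le C_2E_{f,p}(\Om).
\end{equation}
Munnier \cite{Mun} and Di Marino--Squassina \cite{DS} treated the fractional mollifiers. Lahti--Pinamonti--Zhou \cite{LPZ} proved \eqref{eq:BBM} on strong extension domains for a class of concentrating mollifiers satisfying two pointwise bounds. With $J_j:=[2^{-j},2^{-j+1})$, the upper one is
\begin{equation}\label{eq:major}
\rho_i(x,y)\le\frac{d_{i,j}}{\mu(B(y,2^{-j+1}))}\quad\text{if }d(x,y)\in J_j,\ j\ge1,
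\qquad \sum_{j\ge1}d_{i,j}\le C_\rho.
\end{equation}
The lower one says, roughly, that $\rho_i/d^p$ dominates a suitably normalized decreasing function of the distance. Oleinik \cite{Ole} enlarged this class to include non-monotone kernels, such as the truncated logarithmic one, and allowed metric space targets. Related results are in \cite{HXZ,LPZ2}. These works give sufficient conditions on the mollifiers. We ask whether the Euclidean assumptions alone imply \eqref{eq:BBM}, and if not, exactly what has to be added.

A \emph{profile} is a Borel function $\ph\colon(0,\infty)\to[0,\infty)$. In any space it defines the \emph{radial mollifier}
\[
\rho^\ph(x,y):=\frac{\ph(d(x,y))}{\mu(B(y,d(x,y)))}.
\]
In $\R^n$ every radial kernel has this form, and its mass is $n\int_0^\infty\ph\,dt/t$. To a sequence of profiles we attach the numbers
\begin{equation}\label{eq:aA}
a:=\lim_{\delta\to0}\liminf_{i\to\infty}\int_0^\delta\ph_i(t)\,\frac{dt}{t},
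\qquad
A:=\limsup_{i\to\infty}\sum_{j\ge1}\sup_{J_j}\ph_i .
\end{equation}
In our main theorem, \eqref{eq:mass} is an upper bound $M$ on the mass of $\rho_i$, and \eqref{eq:tail} is the concentration condition of \cite{LPZ}. Both involve only integrals of $\rho_i$.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, let $X$ be a PI space, and let $\Om\subset X$ be a $p$-extension domain, assumed to be strong if $p=1$. Suppose that the mollifiers $\rho_i$ satisfy \eqref{eq:mass} and \eqref{eq:tail}, and that $\rho_i\ge\rho^{\ph_i}$ for profiles with $a>0$. Then
\begin{equation}\label{eq:main}
C^{-1}a\,E_{f,p}(\Om)\le\liminf_{i\to\infty}I_i(f,\Om)\le\limsup_{i\to\infty}I_i(f,\Om)\le CM\,E_{f,p}(\Om)
\end{equation}
for every $f\in L^p(\Om)$ with $E_{f,p}(\Om)<\infty$. If $A<\infty$, then \eqref{eq:main} holds for every $f\in L^p(\Om)$. The constant $C$ depends only on $p$ and on the doubling and Poincar\'e constants.
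\end{theorem}

This contains the main theorem of \cite{LPZ}, see Remark \ref{rem:LPZ}. The first assertion allows spherical shells of vanishing relative thickness. The second allows, for instance, $\ph_i=\chi_{T_i}$, where $r_i\to0$ and $T_i\subset[r_i,2r_i)$ is a nowhere dense compact set of measure $r_i/2$. The hypothesis $A<\infty$ cannot be deleted from the second assertion, see Example \ref{ex:graph}.

For radial mollifiers our conditions are also necessary. We say that the profiles $\ph_i$ \emph{concentrate} if
\begin{equation}\label{eq:conc}
\lim_{i\to\infty}\sum_{j\le j_0}2^{jp}\sup_{J_j}\ph_i=0\quad\text{for every }j_0\in\Z.
\end{equation}
This holds for the fractional profiles $(1-s_i)t^{p(1-s_i)}$, $s_i\nearrow1$, and whenever the supports shrink to the origin.

\begin{theorem}\label{thm:sharp}
Let $1\le p<\infty$, suppose that the profiles $\ph_i$ concentrate, and let $\rho_i=\rho^{\ph_i}$. The following are equivalent.
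\begin{enumerate}
\item[(i)] For every PI space $X$ there are $0<C_1\le C_2<\infty$ such that \eqref{eq:BBM} holds with $\Om=X$ for all $f\in L^p(X)$.
\item[(ii)] $a>0$ and $A<\infty$.
\end{enumerate}
In this case one can take $C_1=a/C$ and $C_2=CA$, where $C$ depends only on $p$ and on the doubling and Poincar\'e constants. For every such sequence, both values are optimal up to the factor $C$.
\end{theorem}

Sections \ref{sec:def} and \ref{sec:prel} contain notation and three elementary lemmas. The two halves of Theorem \ref{thm:main} occupy Sections \ref{sec:upper} and \ref{sec:lower}. In Section \ref{sec:cor} we prove Theorem \ref{thm:sharp}, and also two necessary and sufficient conditions in a fixed space: one for radial mollifiers in geodesic spaces, and one for nonradial mollifiers and Sobolev functions. Section \ref{sec:ex} contains the counterexample.

\section{Notation and definitions}\label{sec:def}

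The space $X$ is always complete and connected, with $\diam X>0$. The measure $\mu$ is Borel regular and satisfies $0<\mu(2B)\le C_d\mu(B)<\infty$ for all open balls $B$. Thus $X$ is proper and points have measure zero. The set $\Om\subset X$ is open, and functions in $L^p(\Om)$ are represented by real-valued Borel functions. The Lebesgue measure of $T\subset\R$ is $|T|$. The letters $c,C$ denote positive constants depending only on $p$, $C_d$ and, when a Poincar\'e inequality is assumed, its constants.

Curves $\gamma\colon[0,\ell_\gamma]\to X$ are parametrized by arc length. A Borel function $g\ge0$ is an upper gradient of $f$ if $|f(\gamma(\ell_\gamma))-f(\gamma(0))|\le\int_\gamma g\,ds$ for all nonconstant curves. For a locally Lipschitz function $h$, the pointwise Lipschitz constant $\Lip h$ is an example. We refer to \cite{BB,HKST} for the notion of $p$-almost every curve, the Newton--Sobolev space $N^{1,p}(\Om)$, and the minimal $p$-weak upper gradient $g_f$. The class $\widehat N^{1,p}(\Om)$ consists of the functions that agree a.e.\ with a member of $N^{1,p}(\Om)$. The total variation is
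\[
\|Df\|(\Om):=\inf\Big\{\liminf_{n\to\infty}\int_\Om g_{u_n}\,d\mu:\ u_n\in N^{1,1}_\loc(\Om),\ u_n\to f\text{ in }L^1_\loc(\Om)\Big\}.
\]
It is lower semicontinuous in $L^1_\loc(\Om)$ and extends to a Borel measure \cite{Mir}. The space $\BV(\Om)$ consists of those $f\in L^1(\Om)$ for which it is finite. We set $E_{f,1}(\Om):=\|Df\|(\Om)$. For $p>1$ we set $E_{f,p}(\Om):=\int_\Om g_f^p\,d\mu$ if $f\in\widehat N^{1,p}(\Om)$, and $E_{f,p}(\Om):=\infty$ otherwise.

We use two standard facts; see \cite[Chapters 1--2]{BB} and, for the second, also the end of \cite[Section 5]{LPZ}.
\begin{enumerate}
\item[(F1)] Let $f\in\widehat N^{1,p}(\Om)$. For $p$-a.e.\ curve $\gamma$ in $\Om$, the function $f\circ\gamma$ agrees a.e.\ with an absolutely continuous function $f_\gamma$. If $U\subset\Om$ is open and a Borel function $g\colon U\to[0,\infty]$ satisfies $|f_\gamma'|\le g\circ\gamma$ a.e.\ for $p$-a.e.\ $\gamma$ in $U$, then $g_f\le g$ a.e.\ in $U$.
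\item[(F2)] Let $f\in L^p(\Om)$ and $K<\infty$. Suppose that on every open $U\Subset\Om$ there are locally Lipschitz functions $h_i\to f$ in $L^1(U)$ with $\int_U(\Lip h_i)^p\,d\mu\le K$. Then $E_{f,p}(\Om)\le K$.
\end{enumerate}

The $(p,p)$-Poincar\'e inequality, with constants $C_P$ and $\lambda\ge1$, states that
\[
\int_B|f-f_B|^p\,d\mu\le C_Pr^p\int_{\lambda B}g^p\,d\mu,\qquad f_B:=\fint_Bf\,d\mu,
\]
whenever $B$ has radius $r$ and $g$ is an upper gradient of $f\in L^1_\loc(X)$. For $p=1$ it extends by approximation to BV functions, with $\|Df\|(\lambda B)$ in place of the last integral. PI spaces have the following properties.
\begin{enumerate}
\item[(F3)] Any two points $x,y$ are joined by a curve of length at most $Ld(x,y)$, where $1\le L\le C$; see \cite[Chapter 8]{HKST}.
\item[(F4)] If $p>1$, there is $1\le q<p$ such that every $F\in\widehat N^{1,p}(X)$ satisfies
\[
|F(x)-F(y)|\le Cd(x,y)\big(G_R(x)+G_R(y)\big),\qquad
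G_R(x):=\sup_{0<r\le CR}\Big(\fint_{B(x,r)}g_F^q\,d\mu\Big)^{1/q},
\]
for all $x,y$ outside a null set with $d(x,y)<R$. This combines the theorem of Keith--Zhong \cite{KZ} with \cite[Theorem 3.2]{HaK}.
\end{enumerate}

We call $\Om$ a \emph{$p$-extension domain} if every $f\in L^p(\Om)$ of finite energy is the restriction of some $F\in L^p(X)$ of finite energy. For $p=1$, it is \emph{strong} if $F$ can be chosen with $\|DF\|(\partial\Om)=0$.

Mollifiers are nonnegative measurable functions on $X\times X$. For a Borel set $T\subset(0,\infty)$ let
\[
m_i(T):=\sup_{y\in X}\int_{\{x:\,d(x,y)\in T\}}\big(\rho_i(x,y)+\rho_i(y,x)\big)\,d\mu(x).
\]
Our mass condition is that, for some $0<M<\infty$,
\begin{equation}\label{eq:mass}
\limsup_{i\to\infty}m_i((0,1))\le M\quad\text{if }p>1,\qquad
\limsup_{i\to\infty}\sum_{j\ge1}m_i(J_j)\le M\quad\text{if }p=1.
\end{equation}
The concentration condition is that, for every $\delta>0$,
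\begin{equation}\label{eq:tail}
\lim_{i\to\infty}\sup_{y\in\Om}\int_{\Om\setminus B(y,\delta)}\frac{\rho_i(x,y)+\rho_i(y,x)}{d(x,y)^p}\,d\mu(x)=0.
\end{equation}

\begin{remark}
The first form of \eqref{eq:mass} would not suffice for $p=1$. On $\R$, let $\rho_i(x,y)=1/y$ if $0<y<1/i$ and $-2y<x<-y$, and let $\rho_i=0$ elsewhere. Then $m_i((0,1))\le2$ and \eqref{eq:tail} holds, but $I_i(\chi_{(0,1)},\R)=\infty$.
\end{remark}

\section{Preliminary results}\label{sec:prel}

An \emph{$s$-net} is a maximal $s$-separated set $\{z_k\}\subset X$. The balls $B_k:=B(z_k,s)$ cover $X$. For $K\ge1$, the balls $KB_k$ split into boundedly many families of disjoint balls, with a bound depending only on $K$ and $C_d$.

\begin{lemma}\label{lem:osc}
Let $f\in L^1_\loc(\Om)$, $U\Subset\Om$ and $K\ge1$. Then, for any choice of $s$-nets,
\[
\lim_{s\to0}\sum_{k:\,B_k\cap U\ne\emptyset}\int_{KB_k}|f-f_{KB_k}|\,d\mu=0.
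\]
\end{lemma}
\begin{proof}
Fix an open set $U'$ with $U\Subset U'\Subset\Om$. For small $s$ the sum is a seminorm in $f$, bounded by $C(K,C_d)\|f\|_{L^1(U')}$. It tends to zero for uniformly continuous functions, and these are dense in $L^1(U')$.
\end{proof}

The next lemma is our substitute for polar coordinates.

\begin{lemma}\label{lem:cross}
Let $\psi$ be a profile and $y\in X$. If the end points of a curve $\gamma$ have distances $t_0\le t_1$ from $y$, then, with $\psi(0):=0$,
\[
\int_{t_0}^{t_1}\psi\,dt\le\int_\gamma\psi(d(\cdot,y))\,ds.
\]
In particular, if $\psi$ is integrable, then $\psi(d(\cdot,y))$ is an upper gradient of $x\mapsto\int_0^{d(x,y)}\psi\,dt$.
\end{lemma}
\begin{proof}
The function $l(s):=d(\gamma(s),y)$ is $1$-Lipschitz and its range contains $[t_0,t_1]$. Hence $|T\cap[t_0,t_1]|\le|l^{-1}(T)|$ for Borel sets $T$. Apply this to $T=\{\psi>\tau\}$ and integrate in $\tau$.
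\end{proof}

\begin{lemma}\label{lem:transfer}
Let $U$ be open and bounded, and let $u_i,u$ be uniformly bounded Borel functions with $u_i\to u$ weakly* in $L^\infty(U)$. Then for $p$-a.e.\ curve $\gamma$ in $U$ and all intervals $J\subset[0,\ell_\gamma]$,
\[
\liminf_{i\to\infty}\int_Ju_i\circ\gamma\,dt\le\int_Ju\circ\gamma\,dt\le\limsup_{i\to\infty}\int_Ju_i\circ\gamma\,dt.
\]
\end{lemma}
\begin{proof}
By Mazur's lemma, some convex combinations $\widehat u_n$ of $\{u_i\}_{i\ge n}$ converge to $u$ in $L^p(U)$. By Fuglede's lemma \cite[Lemma 2.1]{BB}, along a subsequence $\int_\gamma|\widehat u_n-u|\,ds\to0$ for $p$-a.e.\ $\gamma$. Both inequalities hold for every such curve.
\end{proof}

\section{Upper bound of Theorem \ref{thm:main}}\label{sec:upper}

This half uses only standard tools. We include the proof because our hypotheses are weaker than those of \cite{LPZ}.

\begin{theorem}\label{thm:upper}
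Let $X$ and $\Om$ be as in Theorem \ref{thm:main}, and assume \eqref{eq:mass} and \eqref{eq:tail}. Then $\limsup_iI_i(f,\Om)\le CME_{f,p}(\Om)$ for all $f\in L^p(\Om)$.
\end{theorem}
\begin{proof}
Assume that the energy is finite, and let $F$ be an extension of $f$ as in the definition. Fix $0<R<1$. By \eqref{eq:tail} and the bound $|f(x)-f(y)|^p\le2^p(|f(x)|^p+|f(y)|^p)$, the contribution of the pairs with $d(x,y)\ge R$ tends to zero.

If $p>1$, then (F4) bounds the remaining contribution by $Cm_i((0,1))\int_\Om G_R^p\,d\mu$. The maximal function theorem gives $G_1\in L^p(X)$, and $G_R$ decreases to $g_F$ a.e.\ as $R\to0$. Since $g_F=g_f$ a.e.\ in $\Om$, dominated convergence gives the claim.

If $p=1$, consider $r=2^{-j}<R$ and an $r$-net. If $y\in B_k$ and $d(x,y)\in J_j$, then $x,y\in3B_k$. Inserting $F_{3B_k}$ between $F(x)$ and $F(y)$, we see that the pairs with $d(x,y)\in J_j$ contribute at most
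\[
\frac{m_i(J_j)}r\sum_{k:\,B_k\cap\Om\neq\emptyset}\int_{3B_k}|F-F_{3B_k}|\,d\mu
\le Cm_i(J_j)\|DF\|\big(\{\dist(\cdot,\Om)<4\lambda R\}\big).
\]
Sum over $j$, let $i\to\infty$, and then let $R\to0$. The last measure tends to $\|DF\|(\overline\Om)=\|Df\|(\Om)$.
\end{proof}

\section{Lower bound of Theorem \ref{thm:main}}\label{sec:lower}

In this section $\Om$ is an arbitrary open set, $f\in L^p(\Om)$, and $\rho_i\ge\rho^{\ph_i}$ with $a>0$. For a profile $\psi$ write
\[
Q(\psi):=\int_\Om\int_\Om\frac{|f(x)-f(y)|^p}{d(x,y)^p}\rho^\psi(x,y)\,d\mu(x)\,d\mu(y).
\]
This is additive and positively homogeneous in $\psi$, and $Q(\ph_i)\le I_i(f,\Om)$.

It suffices to prove the lower bound with $a$ replaced by an arbitrary smaller positive number. After this replacement, a diagonal argument gives $\delta_i\to0$ with $\int_0^{\delta_i}\ph_i\,dt/t>a$ for large $i$. Truncating and decreasing the profiles, which does not increase $A$, we may assume that
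\begin{equation}\label{eq:normal}
\ph_i\text{ is bounded},\qquad \ph_i=0\text{ on }[\delta_i,\infty),\qquad\int_0^\infty\ph_i\,\frac{dt}t=a.
\end{equation}
We may also pass to a subsequence along which $I_i(f,\Om)$ tends to its lower limit $\mathcal I$, and assume $\mathcal I<\infty$. Put $\ph_{i,j}:=\ph_i\chi_{J_j}$ and $a_{i,j}:=\int\ph_{i,j}\,dt/t$.

We first treat functions of finite energy, for which no Poincar\'e inequality is needed. For $p>1$ we argue along curves.

\begin{proposition}\label{prop:sob}
Let $p>1$ and $f\in\widehat N^{1,p}(\Om)$, and assume \eqref{eq:mass}. Then $\mathcal I\ge c\,aE_{f,p}(\Om)$.
\end{proposition}
\begin{proof}
Fix an open set $U\Subset\Om$ and $N>0$, and let
\[
q_N(x,y):=\min\Big\{\frac{|f(x)-f(y)|}{d(x,y)},N\Big\}^p,\qquad
e_i(y):=\int_\Om q_N(x,y)\rho^{\ph_i}(x,y)\,d\mu(x).
\]
For large $i$ we have $e_i\le2MN^p$. Passing to a subsequence, $e_i\to e$ weakly* in $L^\infty(U)$, and $\int_Ue\,d\mu\le\mathcal I$.

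Let $\gamma$ be a curve in $U$ as in (F1), and put $F:=f_\gamma$. We claim that
\begin{equation}\label{eq:curve}
\liminf_{i\to\infty}\int_\gamma e_i\,ds\ge c_0a\int_0^{\ell_\gamma}\min\{|F'|,N\}^p\,dt,\qquad c_0:=\frac1{10\cdot8^pC_d^4}.
\end{equation}
Let $G_\delta$ be the set of $t\in(\delta,\ell_\gamma-\delta)$ at which $F'(t)$ exists, is nonzero, and
\[
d(\gamma(t+h),\gamma(t))\ge\frac{|h|}2,\qquad\frac{F(t+h)-F(t)}{hF'(t)}\ge\frac12\qquad\text{for }0<|h|\le\delta.
\]
The metric derivative of $\gamma$ is $1$ a.e., so these sets increase to almost all of $\{F'\ne0\}$ as $\delta\searrow0$.

Fix $\delta$, and let $i$ be so large that $5\delta_i<\min\{\delta,\dist(U,X\setminus\Om)\}$. Consider $r=2^{-j}<\delta_i$, $t\in G_\delta$ and $x\in B(\gamma(t),r/2)$. Choose $\sigma=\pm1$ with $\sigma F'(t)(F(t)-f(x))\ge0$. In the direction $\sigma$ the values of $F$ move away from $f(x)$, so that
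\[
|F(t+\sigma h)-f(x)|\ge r|F'(t)|/4\quad\text{for }r/2\le h\le5r.
\]
The distance from $x$ to $y=\gamma(t+\sigma h)$ is less than $r$ for $h=r/2$ and greater than $2r$ for $h=5r$. Whenever it lies in $J_j$, we have $B(y,d(x,y))\subset B(\gamma(t),5r)$. Since $\int\ph_{i,j}\,dt\ge ra_{i,j}$, Lemma \ref{lem:cross} gives
\[
\int_{t-5r}^{t+5r}q_N(x,\gamma(s))\rho^{\ph_{i,j}}(x,\gamma(s))\,ds
\ge\frac{ra_{i,j}\min\{|F'(t)|,N\}^p}{8^p\mu(B(\gamma(t),5r))}.
\]
Integrate over $x\in B(\gamma(t),r/2)$ and then over $t\in G_\delta$. By Fubini's theorem and doubling,
\[
\int_0^{\ell_\gamma}\int_\Om q_N(x,\gamma(s))\rho^{\ph_{i,j}}(x,\gamma(s))\,d\mu(x)\,ds
\ge c_0a_{i,j}\int_{G_\delta}\min\{|F'|,N\}^p\,dt.
\]
Summing over $j$, and letting $i\to\infty$ and then $\delta\to0$, we obtain \eqref{eq:curve}.

The same estimate holds for all subcurves of $\gamma$. By Lemma \ref{lem:transfer} and Lebesgue differentiation, $e\circ\gamma\ge c_0a\min\{|f_\gamma'|,N\}^p$ a.e.\ on $p$-a.e.\ curve in $U$. Apply (F1) to the function that equals $(e/(c_0a))^{1/p}$ where this is less than $N$, and $\infty$ elsewhere. We get $c_0a\min\{g_f,N\}^p\le e$ a.e.\ in $U$. Integrate, let $N\to\infty$, and exhaust $\Om$ by sets $U$.
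\end{proof}

For $p=1$ we make $f$ constant on many small balls. This removes a fixed fraction of the variation. By lower semicontinuity that fraction must reappear in the surrounding annuli, where the functional controls it.

\begin{proposition}\label{prop:bv}
Let $p=1$ and $f\in\BV(\Om)$. Then $\mathcal I\ge c\,a\|Df\|(\Om)$.
\end{proposition}
\begin{proof}
Fix an open set $U\Subset\Om$ and a large $i$. There is $j$ with $a_{i,j}>0$ and $Q(\ph_{i,j})/a_{i,j}\le Q(\ph_i)/a$. Put $r:=2^{-j}<\delta_i$ and $\psi:=\ph_{i,j}/\int\ph_{i,j}\,dt$. Then $rQ(\psi)\le Q(\ph_i)/a$.

Take an $(r/2)$-net. Divide the finitely many balls $B_k$ that meet $U$ into $N=N(C_d)$ families, in each of which the balls $6B_k\Subset\Om$ are disjoint. The union $V$ of one family satisfies $\|Df\|(V)\ge\|Df\|(U)/N$. From now on $k$ runs over this family. By Chebyshev's inequality there is $y_k\in B_k$ at which both functions
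\[
y\mapsto\int_\Om|f(x)-f(y)|\psi(d(x,y))\,d\mu(x),\qquad y\mapsto\int_{6B_k}|f-f(y)|\,d\mu
\]
are at most three times their means over $B_k$. Hence, by doubling,
\begin{align}
\sum_k\int_\Om|f-f(y_k)|\psi(d(\cdot,y_k))\,d\mu&\le CrQ(\psi)\le CQ(\ph_i)/a,\label{eq:cost}\\
\sum_k\int_{6B_k}|f-f(y_k)|\,d\mu&\le C\sum_k\int_{6B_k}|f-f_{6B_k}|\,d\mu.\label{eq:close}
\end{align}

The Lipschitz function $\eta_k(x):=\int_{d(x,y_k)}^\infty\psi\,dt$ takes values in $[0,1]$, equals $1$ on $B_k$, and has compact support in $6B_k$. Set
\[
Su:=u+\sum_k\eta_k\,(f(y_k)-u).
\]
On $6B_k$ we have $Su-f(y_k)=(1-\eta_k)(u-f(y_k))$. For $u\in N^{1,1}_\loc(\Om)$, the product rule and Lemma \ref{lem:cross} therefore give
\[
g_{Su}\le\chi_{\Om\setminus V}\,g_u+\sum_k|u-f(y_k)|\psi(d(\cdot,y_k)).
\]
Apply this to a sequence $u_n\to f$ in $L^1_\loc(\Om)$ with $\int_\Om g_{u_n}\,d\mu\to\|Df\|(\Om)$. Since $V$ is open, $\liminf_n\int_Vg_{u_n}\,d\mu\ge\|Df\|(V)$. As $\psi$ is bounded, \eqref{eq:cost} shows that $h_i:=Sf$ satisfies
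\[
\|Dh_i\|(\Om)\le\|Df\|(\Om)-\|Df\|(U)/N+CQ(\ph_i)/a.
\]
By \eqref{eq:close} and Lemma \ref{lem:osc}, $h_i\to f$ in $L^1(\Om)$, and so $\|Df\|(\Om)\le\liminf_i\|Dh_i\|(\Om)$. Cancelling the finite number $\|Df\|(\Om)$ gives $\|Df\|(U)\le CN\mathcal I/a$. Finally, exhaust $\Om$ by sets $U$.
\end{proof}

It remains to show that $\mathcal I<\infty$ forces the energy to be finite when $A<\infty$. As in \cite{LPZ} we use a discrete convolution, but its coefficients will be local maxima of upper quantiles instead of averages. Discrete convolutions of quantiles appear in \cite{HKT}. The idea of bounding a nonlocal energy from below by pairing high and low level sets is used in \cite{BN,DHYYZ}. For Euclidean kernels that are bounded below on sets of positive density, see \cite{CS}.

\begin{proposition}\label{prop:approx}
Let $X$ be a PI space, let $U\Subset\Om$ be open, and let $0<\theta\le1$. For all small $r>0$ and all Borel sets $T\subset[r,2r)$ with $|T|\ge\theta r$, there is a locally Lipschitz function $h$ on $U$ with
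\[
\int_U(\Lip h)^p\,d\mu\le C\theta^{-2p}Q(\chi_T).
\]
The function $h$ does not depend on $T$, and for fixed $\theta$ it tends to $f$ in $L^1(U)$ as $r\to0$.
\end{proposition}
\begin{proof}
Take an $s$-net with $s:=r/(8\lambda)$, and put $\widehat B_k:=B(z_k,(5L+2)r)$, with $L$ from (F3). Let $r$ be so small that $\widehat B_k\Subset\Om$ whenever $2B_k$ meets $U$; below, $k$ denotes such an index. Let $0<\eps\le1/2$ be a number to be chosen. For $B_l\subset\Om$ define
\[
u_l:=\inf\{t:\ \mu(B_l\cap\{f>t\})\le\eps\mu(B_l)\},
\]
so that
\begin{equation}\label{eq:quant}
\mu(B_l\cap\{f>u_l\})\le\eps\mu(B_l)\le\mu(B_l\cap\{f\ge u_l\}).
\end{equation}
For $n=3,4,5$ let $v_k(n):=\max\{u_l:d(z_l,z_k)<nr\}$, and put $D_k:=v_k(5)-v_k(3)$. We claim that, for a suitable $\eps=c\theta^p$,
\begin{equation}\label{eq:key}
\theta^{2p}D_k^p\mu(B_k)^2\le C\int_{\widehat B_k}\int_{\widehat B_k}|f(x)-f(y)|^p\chi_T(d(x,y))\,d\mu(x)\,d\mu(y).
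\end{equation}

\emph{Step 1: a gap between the quantiles.} Assume $D_k>0$. The set $\Lambda:=\{l:d(z_l,z_k)<(5L+1)r\}$ has at most $C$ elements. Hence there are $v_k(3)\le\alpha<\beta\le v_k(5)$ with $\beta-\alpha\ge D_k/C$ such that no $u_l$, $l\in\Lambda$, lies in $(\alpha,\beta)$. Let
\[
H:=\{z_l:\ l\in\Lambda,\ u_l\ge\beta\},\qquad W:=\bigcup\{B_l:\ l\in\Lambda,\ u_l\le\alpha\}\subset\widehat B_k.
\]
Then $3r\le\dist(z_k,H)<5r$. Join $z_k$ to $H$ by a curve of length at most $5Lr$, and stop it at the first point $w$ with $\dist(w,H)=r/2$. Choose $z_m\in H$ with $d(w,z_m)=r/2$. On the stopped curve choose points $w_0=z_k,w_1,\dots,w_n=w$ with $d(w_\nu,w_{\nu+1})\le s$ and $n\le C$, and let $P_\nu:=B(w_\nu,s)$.

Each point of $2\lambda P_\nu$ lies in a ball $B_l$ with $d(z_l,w_\nu)<3\lambda s<r/2$. For such $l$ we have $l\in\Lambda$ and $z_l\notin H$, whence $u_l\le\alpha$. Thus $2\lambda P_\nu\subset W$.

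\emph{Step 2: many pairs across the gap.} Fix $y\in B_m$ and let $S_y:=\{x:d(x,y)\in T\}$. The function $v(x):=|T\cap[0,d(x,y)]|$ vanishes on $P_n$ and equals $|T|$ on $P_0$. By Lemma \ref{lem:cross} it has the upper gradient $\chi_{S_y}$. We have $P_{\nu+1}\subset2P_\nu$, and all these balls have measure comparable to $\mu(B_k)$. The Poincar\'e inequality on the balls $2P_\nu$ gives
\[
\theta r\le\sum_{\nu<n}|v_{P_\nu}-v_{P_{\nu+1}}|\le Cr\Big(\frac{\mu(W\cap S_y)}{\mu(B_k)}\Big)^{1/p}.
\]
Thus $\mu(W\cap S_y)\ge c'\theta^p\mu(B_k)$. On the other hand, \eqref{eq:quant} gives $\mu(W\cap\{f>\alpha\})\le C'\eps\mu(B_k)$. The constants $c'\le1\le C'$ do not depend on $\eps$, and we choose $\eps:=c'\theta^p/(2C')$. Then
\[
\mu(W\cap S_y\cap\{f\le\alpha\})\ge\tfrac12c'\theta^p\mu(B_k)\quad\text{for every }y\in B_m.
\]
By \eqref{eq:quant}, we also have $\mu(B_m\cap\{f\ge\beta\})\ge\eps\mu(B_m)\ge c\theta^p\mu(B_k)$. For $y$ in this last set and $x$ in the preceding one, $f(y)-f(x)\ge D_k/C$. This proves \eqref{eq:key}.

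\emph{Step 3: the approximation.} Let $\{\xi_k\}$ be a partition of unity by nonnegative $C/r$-Lipschitz functions, with $\xi_k=0$ outside $2B_k$. Define $h:=\sum_kv_k(4)\xi_k$ on $U$. If $2B_l$ meets $B_k\cap U$, then $d(z_l,z_k)<r$, and so $v_k(3)\le v_l(4)\le v_k(5)$. Consequently $\Lip h\le CD_k/r$ on $B_k\cap U$. By \eqref{eq:key}, doubling, and the bounded overlap of the balls $\widehat B_k$,
\[
\int_U(\Lip h)^p\,d\mu\le Cr^{-p}\sum_kD_k^p\mu(B_k)\le C\theta^{-2p}Q(\chi_T).
\]
Each of the sets $\{f\ge u_l\}$ and $\{f\le u_l\}$ fills at least the fraction $\eps$ of $B_l$. Hence $|u_l-t|\le\eps^{-1}\fint_{B_l}|f-t|\,d\mu$ for all $t\in\R$. Taking $t=f_{\widehat B_k}$, we get
\[
\int_{B_k\cap U}|h-f|\,d\mu\le C\eps^{-1}\int_{\widehat B_k}|f-f_{\widehat B_k}|\,d\mu,
\]
and Lemma \ref{lem:osc} gives the convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:upper} and Propositions \ref{prop:sob} and \ref{prop:bv}, we need only show that $A<\infty$ and $\mathcal I<\infty$ imply $E_{f,p}(\Om)<\infty$. Note that $A\ge a>0$.

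For large $i$, consider the pairs $(j,\tau)$ with $j\ge1$ and $0<\tau<\sup_{J_j}\ph_i$, equipped with the product of counting measure and Lebesgue measure. Their total measure is at most $2A$. The sets $T_{j,\tau}:=J_j\cap\{\ph_i>\tau\}$ satisfy
\[
\sum_j\int2^j|T_{j,\tau}|\,d\tau\ge a,\qquad\sum_j\int Q(\chi_{T_{j,\tau}})\,d\tau=Q(\ph_i).
\]
Let $\theta:=a/(4A)$. The pairs with $2^j|T_{j,\tau}|<\theta$ contribute at most $a/2$ to the first sum. Since $2^j|T_{j,\tau}|\le1$, the other pairs have measure at least $a/2$. One of them therefore satisfies $Q(\chi_{T_{j,\tau}})\le2Q(\ph_i)/a$, and $2^{-j}<\delta_i$ by \eqref{eq:normal}. On any open $U\Subset\Om$, Proposition \ref{prop:approx} now gives $h_i\to f$ in $L^1(U)$ with
\[
\int_U(\Lip h_i)^p\,d\mu\le C\theta^{-2p}(\mathcal I+1)/a.
\]
By (F2), the energy is finite.
\end{proof}

\section{Corollaries and sharpness}\label{sec:cor}

\begin{remark}\label{rem:LPZ}
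The main theorem of \cite{LPZ} assumes \eqref{eq:major}, \eqref{eq:tail}, and one of two lower bounds. From \eqref{eq:major} we get $m_i(J_j)\le(1+C_d)d_{i,j}$, and hence \eqref{eq:mass}. The first lower bound is
\[
\rho_i(x,y)\ge\frac{d(x,y)^p\chi_{B(y,r_i)}(x)}{C_\rho r_i^p\mu(B(y,r_i))},\qquad r_i\searrow0,
\]
and here we take $\ph_i=(2^pC_dC_\rho)^{-1}\chi_{[r_i/2,r_i)}$. The second is $\rho_i\ge\rho^{\ph_i}$ at distances up to $1$, where $\ph_i(t)=t^p\nu_i((t,\infty))$ for measures $\nu_i$ with $\liminf_i\int_0^\delta t^p\,d\nu_i\ge C_\rho^{-1}$ for all $\delta>0$. Cut this profile off at $\min\{1,\diam X/2\}$. Fubini's theorem gives $a\ge(pC_\rho)^{-1}$. Every remaining $t$ occurs as a distance, so \eqref{eq:major} gives $\ph_i\le d_{i,j}$ on $J_j$. In both cases $a>0$ and $A<\infty$.

The logarithmic profiles $\ph_i=\chi_{(r_i,1]}/|\log r_i|$, which motivated \cite{Ole}, have $a=1$ and $A=1/\log2$.
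\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By doubling, $m_i(J_j)\le C\sup_{J_j}\ph_i$ for all $j\in\Z$. Thus \eqref{eq:conc} implies \eqref{eq:tail}. If (ii) holds, then \eqref{eq:mass} holds with $M=CA$, and Theorem \ref{thm:main} gives (i) with the stated constants.

Assume (i). On $X=\R$, for a nonzero $f\in C_c^\infty(\R)$ and any $\delta>0$,
\[
I_i(f,\R)=\int_0^\infty\frac{\|f(\cdot+t)-f\|_p^p}{t^p}\ph_i(t)\,\frac{dt}t\le E_{f,p}(\R)\int_0^\delta\ph_i\,\frac{dt}t+o(1).
\]
So $C_1\le a$ in this space, and in particular $a>0$.

We next construct a PI space, with constants depending only on $p$, in which $C_2\ge cA$. This will prove that $A<\infty$ and complete the proof of optimality. The space will have spheres of large measure at prescribed radii. By \eqref{eq:conc} we can choose indices $i_n\to\infty$, disjoint finite sets $\Gamma_n\subset\N$ with $\min\Gamma_n\to\infty$, and points $t_j\in J_j$ for $j\in\Gamma:=\bigcup_n\Gamma_n$, such that
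\[
\sum_{j\in\Gamma_n}\ph_{i_n}(t_j)\to A\in(0,\infty].
\]
For $t\ge0$ put
\[
\sigma(t):=\sum_{j\in\Gamma:\,t_j\le t}2^{-j}\le2t,\qquad\Psi(t):=t^2+t\sigma(t).
\]
The function $\Psi$ is right continuous and $t^2\le\Psi(t)\le3t^2$. Since $\sigma$ is nondecreasing, $\Psi(t+t')\ge\Psi(t)+\Psi(t')+2tt'$.

Let $X=\R^2\times\R$ be the Heisenberg group, with Lebesgue measure $\mu$ and product $(z,u)(z',u')=(z+z',u+u'+\frac12\det(z,z'))$. Define
\[
\|(z,u)\|:=\min\{t\ge0:\ |z|\le t,\ |u|\le\Psi(t)\},\qquad d(x,y):=\|y^{-1}x\|.
\]
The last inequality for $\Psi$ shows that $d$ is a metric. It is $\sqrt3$-bi-Lipschitz equivalent to the homogeneous metric given by $\max\{|z|,|u|^{1/2}\}$. Hence $X$ is a PI space with constants depending only on $p$; see \cite{Jer} and \cite[Section 11]{HaK}.

For $t=t_j$, the sphere $\{\|\cdot\|=t\}$ contains the product set
\[
\Sigma_j:=\{|z|\le t\}\times\{\Psi(t-)<|u|\le\Psi(t)\},
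\]
and $\mu(\Sigma_j)\ge\pi t^4\ge\mu(B(y,t))/6$ for all $y$. Let $f\in C_c^\infty(X)$ be nonzero, with horizontal gradient $\nabla_Hf$. Taylor's formula gives
\[
f(y(z,u))-f(y)=\langle\nabla_Hf(y),z\rangle+O(\|(z,u)\|^2)
\]
as $(z,u)\to0$, uniformly in $y$. In particular $0<E_{f,p}(X)\le\int|\nabla_Hf|^p\,d\mu<\infty$. Keep in $I_{i_n}(f,X)$ only the pairs with $y$ in the support of $f$ and $x\in y\Sigma_j$, $j\in\Gamma_n$. This gives
\[
I_{i_n}(f,X)\ge\Big(c\int_X|\nabla_Hf|^p\,d\mu-o(1)\Big)\sum_{j\in\Gamma_n}\ph_{i_n}(t_j),
\]
and so $C_2\ge cA$.
\end{proof}

In geodesic spaces the mass can be measured with $\mu$ instead of $dt/t$. The proof adapts the iteration behind the annular decay property of Colding--Minicozzi \cite{CM} and Buckley \cite{Buc}.

\begin{corollary}\label{cor:geo}
Let $X$ be a geodesic PI space, and let $\rho_i=\rho^{\ph_i}$, where the profiles concentrate and $A<\infty$. Then \eqref{eq:BBM} holds with $\Om=X$ and some $C_1,C_2$ for all $f\in L^p(X)$ if and only if
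\begin{equation}\label{eq:mumass}
\liminf_{i\to\infty}\sup_{y\in X}\int_{B(y,1)}\rho_i(x,y)\,d\mu(x)>0.
\end{equation}
\end{corollary}
\begin{proof}
If \eqref{eq:mumass} fails, then $\liminf_iI_i(f,X)=0$ for every compactly supported Lipschitz function $f$, and so \eqref{eq:BBM} fails. Conversely, it suffices to show that \eqref{eq:mumass} implies $a>0$.

Fix $y$ and let $\nu(T):=\mu(\{x:d(x,y)\in T\})$. Let $O\subset(0,\infty)$ be open and bounded. For $t\in O$ let $s(t)\in(0,2|O|]$ be the largest $s$ with $|O\cap(t-s,t)|=s/2$. Put
\[
O':=O\cup\bigcup_{t\in O}(t-s(t),t),
\]
and assume that $O'\subset(0,\infty)$. Any finite family of intervals has a subfamily with the same union and overlap at most two, so $|O'|\le5|O|$.

Suppose that $d(x,y)=t\in O$, and let $s=s(t)$. The $1$-Lipschitz function
\[
z\mapsto\big|[0,d(z,y)]\cap(t-s,t)\setminus O\big|
\]
equals $s/2$ at $x$. It vanishes at the point at distance $s$ from $x$ on a geodesic to $y$. Lemma \ref{lem:cross}, doubling, and the Poincar\'e inequality on $B(x,2s)$ give
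\[
\mu(B(x,10\lambda s))\le C\mu\big(B(x,2\lambda s)\cap\{d(\cdot,y)\in O'\setminus O\}\big).
\]
By the $5$-covering theorem, $\nu(O)\le C\nu(O'\setminus O)$. Thus $\nu(O)\le\kappa\nu(O')$ with $\kappa:=C/(C+1)<1$.

A Borel set $T\subset[r,2r)$ with $|T|<5^{-n}r$ lies in an open set $O\subset(3r/4,2r)$ with $|O|<5^{-n}r$. We can apply the preceding step $n$ times without leaving $(r/4,2r)$, which gives $\nu(T)\le\kappa^n\mu(B(y,2r))$. Hence, for all Borel sets $T\subset[r,2r)$ and all $n$,
\[
\nu(T)\le C_d(\kappa^n+5^n|T|/r)\mu(B(y,r)).
\]
Apply this to $T=J_j\cap\{\ph_i>\tau\}$, integrate in $\tau$, and sum over $j\ge1$. In view of \eqref{eq:conc}, the lower limit in \eqref{eq:mumass} is at most $C_d(\kappa^nA+2\cdot5^na)$ for every $n$. It therefore vanishes if $a=0$.
\end{proof}

For Sobolev functions, the method of Proposition \ref{prop:sob} also allows us to dispense with radial minorants.

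\begin{theorem}\label{thm:nonradial}
Let $p>1$, let $\Om=X$ be a PI space, and suppose that the $\rho_i$ satisfy \eqref{eq:major} and \eqref{eq:tail}. Put $w_i(y):=\int_{B(y,1)}\rho_i(x,y)\,d\mu(x)$. Then \eqref{eq:BBM} holds with some $C_1,C_2$ for all $f\in\widehat N^{1,p}(X)$ if and only if there is $b>0$ such that every weak* cluster point $w$ of $\{w_i\}$ in $L^\infty(X)$ satisfies $w\ge b$ a.e. One can then take $C_1=cb^{p+1}C_\rho^{-p}$.
\end{theorem}
\begin{proof}
Assume \eqref{eq:BBM}. For a small ball $B=B(z,r)$ let $f:=(r-d(\cdot,z))_+$. Connectedness and the Poincar\'e inequality on $3B$ give $E_{f,p}(X)\ge c\mu(B)$, while $I_i(f,X)\le\int_{2B}w_i\,d\mu+o(1)$ by \eqref{eq:tail}. Hence $\fint_{2B}w\,d\mu\ge cC_1$, and so $w\ge cC_1$ a.e.

For the converse, the upper bound is Theorem \ref{thm:upper}. Let $f\in\widehat N^{1,p}(X)$. For rational $\tau>0$ put
\[
w_i^\tau(y):=\int_{\{x\in B(y,1):\,|f(x)-f(y)|<\tau d(x,y)\}}\rho_i(x,y)\,d\mu(x)\le w_i(y)\le C_\rho.
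\]
Pass to a subsequence along which $I_i(f,X)$ tends to its lower limit, and $w_i\to w$ and $w_i^\tau\to w^\tau$ weakly* for all such $\tau$. We claim that
\begin{equation}\label{eq:small}
w^\tau g_f\le2C_d^2C_\rho\tau\quad\text{a.e.}
\end{equation}
Let $\beta_r(y)\in[0,1]$ be the fraction of $B(y,2r)$ on which $|f-f(y)|<2\tau r$. By \eqref{eq:major} and \eqref{eq:tail}, for each $j_0\ge1$ we have, uniformly on $X$,
\begin{equation}\label{eq:beta}
w_i^\tau\le\sum_{j\ge j_0}d_{i,j}\beta_{2^{-j}}+o(1)\quad\text{as }i\to\infty.
\end{equation}
Let $\gamma$ be as in (F1), put $F:=f_\gamma$, and suppose that $F'(t)\ne0$ at an interior point $t$. Uniformly in $x$, the set of $s\in[t-r,t+r]$ with $|f(x)-F(s)|<2\tau r$ has measure at most $(4\tau+o(1))r/|F'(t)|$ as $r\to0$. For $|s-t|\le r$ we have $B(\gamma(t),r)\subset B(\gamma(s),2r)\subset B(\gamma(t),3r)$. Integrating over $x\in B(\gamma(t),3r)$, we get
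\[
\limsup_{r\to0}\frac1{2r}\int_{t-r}^{t+r}\beta_r\circ\gamma\,ds\le\frac{2C_d^2\tau}{|F'(t)|}.
\]
Since $0\le\beta_r\le1$, Fubini's theorem and Fatou's lemma give, for every interval $J\subset[0,\ell_\gamma]$,
\[
\limsup_{r\to0}\int_J\beta_r\circ\gamma\,dt\le\int_J\min\{1,2C_d^2\tau/|F'|\}\,dt.
\]
By \eqref{eq:beta} and Lemma \ref{lem:transfer}, $(w^\tau\circ\gamma)|f_\gamma'|\le2C_d^2C_\rho\tau$ a.e.\ on $p$-a.e.\ curve. Now (F1) yields \eqref{eq:small}.

Let $u=\sum_k\tau_k\chi_{Y_k}$ be a simple function with disjoint bounded Borel sets $Y_k$ and rational $\tau_k>0$, such that $u\le bg_f/(4C_d^2C_\rho)$. Then $w^{\tau_k}\le b/2$ a.e.\ on $Y_k$, and so
\[
\lim_{i\to\infty}I_i(f,X)\ge\lim_{i\to\infty}\sum_k\tau_k^p\int_{Y_k}(w_i-w_i^{\tau_k})\,d\mu\ge\frac b2\int_Xu^p\,d\mu.
\]
Taking the supremum over $u$ finishes the proof.
\end{proof}

This theorem does not extend to all $f\in L^p(X)$. On $\R$, let $\rho_i(x,y)=2^i$ if $x$ and $y$ lie in the same dyadic interval of length $2^{-i}$, and let $\rho_i=0$ otherwise. Then \eqref{eq:major} and \eqref{eq:tail} hold and $w_i=1$, but $I_i(\chi_{[0,1)},\R)=0$.

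\section{A counterexample}\label{sec:ex}

In the proof of Theorem \ref{thm:sharp}, the condition $A<\infty$ was forced by the upper bound. We now show that without it the lower bound can fail too, even for radial mollifiers whose mass is comparable to $1$ at every point.

\begin{example}\label{ex:graph}
There are a metric $d$ on $\R$ with $|x-y|\le d(x,y)\le\frac43|x-y|$, profiles $\ph_i$ supported in $[r_i,2r_i]$ with $r_i\to0$, and a characteristic function $f\in L^1(\R)$ with the following properties. With Lebesgue measure $\mu$ and $\rho_i=\rho^{\ph_i}$, conditions \eqref{eq:mass} and \eqref{eq:tail} hold, and
\[
\int_0^\infty\ph_i\,\frac{dt}t=1,\qquad\frac34\le\int_\R\rho_i(x,y)\,dx\le2\quad\text{for all }y.
\]
Nevertheless, for every $1\le p<\infty$,
\[
\lim_{i\to\infty}I_i(f,\R)=0\qquad\text{and}\qquad E_{f,p}(\R)=\infty.
\]

\emph{The metrics.} For a $\frac13$-Lipschitz function $b\colon\R\to\R$ let
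\[
d_b(x,y):=|x-y|+|b(x)-b(y)|.
\]
This is the metric of the graph of $b$ in the $\ell^1$ plane. With Lebesgue measure it gives a PI space for every $p$, and $3t/2\le\mu(B(y,t))\le2t$. On either side of $y$, the distance $d_b(\cdot,y)$ is monotone, with slopes of absolute value in $[2/3,4/3]$. Let $\tau_{b,t}(y)$ be the unique $x>y$ with $d_b(x,y)=t$. It follows from the definition that $\tau_{b,t}$ is an increasing bijection of $\R$ with difference quotients in $[1/2,2]$, and that
\[
|\tau_{b,t}-\tau_{\tilde b,r}|\le\tfrac32\big(|t-r|+2\|b-\tilde b\|_\infty\big).
\]
For a characteristic function $f$ put $\Delta(f,b,t):=\int_\R|f\circ\tau_{b,t}-f|\,dy$. If $\tilde f$ is a characteristic function with $N<\infty$ jumps, these bounds give
\begin{equation}\label{eq:stable}
\Delta(f,b,t)\le\Delta(\tilde f,\tilde b,r)+3\|f-\tilde f\|_1+6N\big(|t-r|+2\|b-\tilde b\|_\infty\big).
\end{equation}

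\emph{A cheap transition from $1$ to $0$.} Let $m(u):=\frac13\min\{u,1-u\}$, and define the zigzag $\beta(k+u):=(-1)^km(u)$ for $k\in\Z$ and $0\le u\le1$. For $u,v\in[0,1]$,
\[
d_\beta(k+u,k+1+v)=1+(v+m(v))-(u-m(u)).
\]
Put $u_k:=2^{-k-1}$ for $k\ge0$ and $u_k:=1-2^{k-1}$ for $k\le0$. Then $u_{k+1}+m(u_{k+1})=u_k-m(u_k)$. So $\tau_{\beta,1}$ maps $k$ to $k+1$ and $k+u_k$ to $k+1+u_{k+1}$, and it leaves the set $Y:=\bigcup_{k\in\Z}[k,k+u_k)$ invariant. The set
\[
Y_n:=(-\infty,-n)\cup\big(Y\cap[-n,n)\big)
\]
differs from $Y$ by a set of measure at most $2^{1-n}$. Hence
\begin{equation}\label{eq:cheap}
\Delta(\chi_{Y_n},\beta,1)\le6\cdot2^{-n}.
\end{equation}

\emph{Iteration.} Start with $f_0:=\chi_{[0,1)}$ and $b_0:=0$. Suppose that $f_{i-1}$ is a characteristic function with $N_{i-1}<\infty$ jumps and that $b_{i-1}$ is $\frac13$-Lipschitz. Take a large $n$ and put $r_i:=n^{-2}$. Around each jump point $\xi$ consider the interval $\{|x-\xi|<(n+2)r_i\}$. For large $n$ these intervals are disjoint, and their total length $\zeta_i$ tends to zero as $n\to\infty$. In each of them set
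\[
b_i'(x):=\beta'((x-\xi)/r_i),\qquad f_i(x):=\chi_{Y_n}((x-\xi)/r_i),
\]
replacing $\chi_{Y_n}$ by $1-\chi_{Y_n}$ if the jump is upward. Elsewhere let $b_i':=b_{i-1}'$ and $f_i:=f_{i-1}$. Put $b_i(x):=\int_{-\infty}^xb_i'$.

Then $b_i$ is $\frac13$-Lipschitz, $f_i$ has $N_i<\infty$ jumps, and both $\|f_i-f_{i-1}\|_1$ and $\|b_i-b_{i-1}\|_\infty$ are at most $\zeta_i$. Every jump of $f_i$ is within $nr_i$ of some $\xi$. So two points at distance $r_i$ at which $f_i$ differs lie in one of the chosen intervals, where $d_{b_i}$ is a rescaled copy of $d_\beta$. By \eqref{eq:cheap}, $\Delta(f_i,b_i,r_i)\le6N_{i-1}r_i2^{-n}$. We fix $n$ so large that
\[
\Delta(f_i,b_i,r_i)\le r_i^{\,i},\qquad\zeta_i\le2^{-i-1},\qquad\zeta_i\le2^{-i}r_l^{\,l}/N_l\quad\text{for }1\le l<i.
\]
Then $r_i\to0$, and $b_i$ converges uniformly to a $\frac13$-Lipschitz function $b$. The functions $f_i$ converge in $L^1(\R)$ to the characteristic function $f$ of a set with measure in $[1/2,3/2]$. Moreover, $\|f-f_i\|_1$ and $\|b-b_i\|_\infty$ are at most $r_i^{\,i}/N_i$.

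\emph{Conclusion.} Let $d:=d_b$, and let $\ph_i$ be the multiple of the characteristic function of $[r_i,r_i+r_i^{\,i}/N_i]$ with $\int\ph_i\,dt/t=1$. The bounds on the slopes of $d$ and on the measures of balls show that the integral of $\rho_i$ in either variable lies in $[3/4,2]$. Since $\ph_i$ is supported in $[r_i,2r_i]$, conditions \eqref{eq:mass} and \eqref{eq:tail} follow. By \eqref{eq:stable}, $\Delta(f,b,t)\le22r_i^{\,i}$ on the support of $\ph_i$. Using $\mu(B(y,t))\ge3t/2$, symmetry, and the substitution $x=\tau_{b,t}(y)$, we obtain
\[
I_i(f,\R)\le2\int_0^\infty\frac{\Delta(f,b,t)}{t^p}\ph_i(t)\,\frac{dt}t\le44\,r_i^{\,i-p}\to0.
\]
If $E_{f,p}(\R)$ were finite, then it would be zero by Theorem \ref{thm:main}, and $f$ would be constant a.e.\ by the Poincar\'e inequality. Hence $E_{f,p}(\R)=\infty$.
\end{example}

The metric in this example is not geodesic. We do not know whether such an example exists in a geodesic space with a doubling measure and a $(1,1)$-Poincar\'e inequality.

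\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{BBM} J. Bourgain, H. Brezis, and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, 2001.

\bibitem{BN} J. Bourgain and H.-M. Nguyen, \emph{A new characterization of Sobolev spaces}, C. R. Math. Acad. Sci. Paris 343 (2006).

\bibitem{Bre} H. Brezis, \emph{How to recognize constant functions. Connections with Sobolev spaces}, Russian Math. Surveys 57 (2002).

\bibitem{Buc} S. M. Buckley, \emph{Is the maximal function of a Lipschitz function continuous?}, Ann. Acad. Sci. Fenn. Math. 24 (1999).

\bibitem{CS} J. Chaker and L. Silvestre, \emph{Coercivity estimates for integro-differential operators}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Liouville theorems for harmonic sections and applications}, Comm. Pure Appl. Math. 51 (1998).

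\bibitem{DHYYZ} F. Dai, T. P. Hyt\"onen, D. Yang, W. Yuan, and Y. Zhao, \emph{Sharp nonlocal Poincar\'e inequalities and liminf lower bounds for Sobolev and BV energies on metric measure spaces}, arXiv:2610.40743.

\bibitem{Dav} J. D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations 15 (2002).

\bibitem{DDP} E. Davoli, G. Di Fratta, and V. Pagliari, \emph{Sharp conditions for the validity of the Bourgain--Brezis--Mironescu formula}, arXiv:2302.05653.

\bibitem{DS} S. Di Marino and M. Squassina, \emph{New characterizations of Sobolev metric spaces}, J. Funct. Anal. 276 (2019).

\bibitem{GS} L. Gennaioli and G. Stefani, \emph{Sharp conditions for the BBM formula and asymptotics of heat content-type energies}, Arch. Ration. Mech. Anal. 250 (2026), Paper 8.

\bibitem{Gor} W. G\'orny, \emph{Bourgain--Brezis--Mironescu approach in metric spaces with Euclidean tangents}, arXiv:2004.08448.

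\bibitem{HaK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).

\bibitem{HP} B.-X. Han and A. Pinamonti, \emph{On the asymptotic behaviour of the fractional Sobolev seminorms in metric measure spaces: Bourgain--Brezis--Mironescu's theorem revisited}, arXiv:2110.05980.

\bibitem{HXZ} B.-X. Han, Z.-F. Xu, and Z.-N. Zhu, \emph{A new characterization of Sobolev spaces on Lipschitz differentiability spaces}, arXiv:2504.16657.

\bibitem{HKT} T. Heikkinen, P. Koskela, and H. Tuominen, \emph{Approximation and quasicontinuity of Besov and Triebel--Lizorkin functions}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, and J. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

\bibitem{Jer} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986).

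\bibitem{KZ} S. Keith and X. Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. 167 (2008).

\bibitem{LPZ} P. Lahti, A. Pinamonti, and X. Zhou, \emph{A characterization of BV and Sobolev functions via nonlocal functionals in metric spaces}, Nonlinear Anal. 241 (2024), 113467; arXiv:2207.02488.

\bibitem{LPZ2} P. Lahti, A. Pinamonti, and X. Zhou, \emph{BV functions and nonlocal functionals in metric measure spaces}, arXiv:2310.08882.

\bibitem{Mir} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003).

\bibitem{Mun} V. Munnier, \emph{Integral energy characterization of Haj\l asz--Sobolev spaces}, J. Math. Anal. Appl. 425 (2015).

\bibitem{Ole} R. D. Oleinik, \emph{On estimates of the Bourgain--Brezis--Mironescu type in the singular context}, arXiv:2510.18720.

\end{thebibliography}
\end{document}
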